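\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,dsfont,natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\reals}{\mathbb{R}}
\newcommand{\Rbar}{\overline{\mathbb{R}}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\GP}{\operatorname{GP}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathds{1}}
\newcommand{\bzero}{\bm{0}}\newcommand{\bone}{\bm{1}}
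\newcommand{\bpi}{\bm{\pi}}\newcommand{\bphi}{\bm{\phi}}\newcommand{\btau}{\bm{\tau}}
\newcommand{\bxi}{\bm{\xi}}\newcommand{\bzeta}{\bm{\zeta}}
\newcommand{\ba}{\bm{a}}\newcommand{\bb}{\bm{b}}\newcommand{\bg}{\bm{g}}
\newcommand{\bq}{\bm{q}}\newcommand{\bu}{\bm{u}}\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}\newcommand{\bx}{\bm{x}}
\newcommand{\bF}{\bm{F}}\newcommand{\bS}{\bm{S}}\newcommand{\bU}{\bm{U}}
\newcommand{\bV}{\bm{V}}\newcommand{\bW}{\bm{W}}\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}\newcommand{\bZ}{\bm{Z}}

\begin{document}

\title[Threshold exceedances under monotone normalization]{Multivariate threshold exceedances under monotone normalization: limits, representations, and copulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Up to its margins, a multivariate generalized Pareto vector is a spectral vector shifted by an independent exponential variable. This describes the limits of threshold excesses that are rescaled linearly and censored from below. We determine the limits that arise when the margins are normalized by arbitrary nondecreasing maps, without a domain-of-attraction assumption. The representation persists, with the shift replaced by a flow on the line, provided the limit has no marginal atoms at or above the threshold. An example shows that this proviso cannot be omitted. We also find all limits of the copulas of threshold exceedances, decide which of them can be approximated by generalized Pareto models, and treat the other usual definitions of a multivariate exceedance.
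\end{abstract}

\maketitle

\section{Introduction}

The generalized Pareto (GP) distributions owe their place in extreme-value analysis to a limit theorem: linearly rescaled excesses over a rising threshold have no other continuous limits. In dimension one, the linearity of the rescaling is what gives the theorem its content, since increasing maps can turn any continuous distribution into any other.

In higher dimensions, increasing maps of the margins leave the dependence intact, and so it makes sense to allow all of them. There is also a reason to do so. The multivariate GP distributions of \citet{rootzen2006} describe a vector given that at least one component exceeds its threshold. The scale that suits the overshoots is applied to the undershoots too, and these are then censored at a lower endpoint. Undershoots that live on another scale collapse into an atom. For a nonsingular Gaussian vector, all of them do.

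\citet{rsw2018} showed that the standardized GP vectors are exactly those of the form $\bS+E$, where $\max(\bS)=0$ and $E$ is an independent unit exponential variable. Representations of this kind are also known for processes and risk functionals \citep{ferreira2014,dombry2015}, for models with several extreme directions \citep{mourahib2023}, on half-spaces \citep{hentschel2026}, and on abstract spaces \citep{evans2018,basrak2025}. In all of these, the group that does the scaling is given in advance.

We show that it need not be given. If threshold excesses converge under any nondecreasing marginal normalizations, and if the limit has no marginal atoms at or above the threshold, then, up to its margins, the limit is
\[
  \bigl(\phi_1^E(S_1),\ldots,\phi_d^E(S_d)\bigr),
\]
where each $(\phi_j^t)_{t\in\reals}$ is a one-parameter group of increasing homeomorphisms of the extended line. Every such vector occurs. The GP distributions correspond to $\phi_j^t(s)=s+t$.

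Nonlinear normalizations of maxima go back to \citet{pancheva1985}. Conditioning on a single large component was studied under affine normalizations by \citet{heffernan2004} and \citet{heffernan2007}; see \citet{drees2017} for the extent to which those limits depend on the marginal scales. The work closest to ours concerns copulas that are invariant under truncation of one variable. These were characterized by \citet{durante2012} in dimension two and by \citet{jaworski2013} in general; see also \citet{durante2025} and Remark~\ref{rem:link} below. Limits of bivariate copulas under joint exceedances were studied by \citet{juri2002} and \citet{charpentier2006}.

Section~\ref{sec:basics} fixes the setting and Section~\ref{sec:repr} contains the representation. Section~\ref{sec:margin} explains what becomes of the mass that GP distributions put on their lower boundaries. Limits of copulas are the subject of Section~\ref{sec:cop}, and other definitions of an exceedance that of Section~\ref{sec:rules}. Counterexamples are collected in Section~\ref{sec:sharp}. The proofs are in Appendices~\ref{app:proofs} and~\ref{app:suppl}.

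\subsection*{Notation}
Put $\Rbar=[-\infty,\infty]$. Convergence in distribution, $\dto$, takes place in $\Rbar^d$, and a random vector has \emph{continuous margins} if none of its components has an atom in $\Rbar$. Vectors are set in bold, and operations and inequalities on them act coordinate by coordinate. So do vectors of functions: $\bg(\bx)=(g_j(x_j))_{j=1}^d$. We use $\law$ for laws, $\1$ for indicators, cdf for distribution function, and $x_\pm=\max(\pm x,0)$. The letter $E$ always stands for a unit exponential variable, independent of $\bS$.

\section{Basics}
\label{sec:basics}

Let $\bY$ be any random vector in $\reals^d$, let $\bu_n\in\reals^d$ be any thresholds, and put $A_n=\{\bY\not\le\bu_n\}$ and $p_n=\Pr(A_n)$. We only ask that
\begin{equation}
\label{eq:P}
  p_n>0,\qquad p_n\to0,\qquad p_{n+1}/p_n\to1 .
\end{equation}
A \emph{normalization} is a vector $\bg$ of nondecreasing maps $g_j:\Rbar\to\Rbar$ with $g_j(0)=0$. They need be neither continuous nor injective.

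\begin{definition}
A random vector $\bX$ in $\Rbar^d$ is an \emph{exceedance limit} if there are $\bY$ and $\bu_n$ satisfying \eqref{eq:P} and normalizations $\bg_n$ such that
\begin{equation}
\label{eq:L}
  \law\{\bg_n(\bY-\bu_n)\mid A_n\}\dto\law(\bX),\qquad n\to\infty.
\end{equation}
\end{definition}

The GP vectors are the exceedance limits obtained when $\bY$ is in the domain of attraction of a max-stable law with lower endpoint $\bm\eta<\bzero$, with norming constants $\ba_n$ and $\bu_n$, and $\bg_n(\bx)=(\bx/\ba_n)\vee\bm\eta$. Each is an increasing marginal transform of a standardized one, whose law is written $\GP(\bone,\bzero,\bpi,\ell)$. Here $\pi_j>0$ is the probability that the $j$th component is positive and $\ell$ is a stable tail dependence function. Theorems~4.3 and~4.4 of \citet{rsw2018} state that the standardized GP laws are the laws of
\begin{equation}
\label{eq:RSW}
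  \bS+E,\qquad \max(\bS)=0,\qquad \Pr(S_j>-\infty)>0\ \text{ for all } j,
\end{equation}
and that $\law(\bS)$ is unique. We use the numbering of the arXiv version of that paper.

\section{Stochastic representations}
\label{sec:repr}

\begin{definition}
A \emph{flow} is a family $(\phi^t)_{t\in\reals}$ of increasing homeomorphisms of $\Rbar$ such that $\phi^{s+t}=\phi^s\circ\phi^t$ and such that $t\mapsto\phi^t(z)$ is continuous for every $z$. It is \emph{standard} if $\phi^t(0)=t$ for $t\ge0$. A \emph{spectral pair} $(\bphi,\bS)$ consists of standard flows $\phi_1,\ldots,\phi_d$ and a random vector $\bS$ in $[-\infty,0]^d$ with $\max(\bS)=0$ almost surely. We call $\bZ=\bphi^E(\bS)$ the associated \emph{flow Pareto vector}.
\end{definition}

\begin{theorem}
\label{thm:direct}
A flow Pareto vector satisfies $\max(\bZ)=E$, $\bS=\bphi^{-\max(\bZ)}(\bZ)$, and
\begin{equation}
\label{eq:stable}
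  \law\{\bphi^{-t}(\bZ)\mid \bZ\not\le t\bone\}=\law(\bZ),\qquad t\ge0.
\end{equation}
For every normalization $\bg$, the vector $\bg(\bZ)$ is an exceedance limit.
\end{theorem}

The converse is our main result.

\begin{theorem}
\label{thm:converse}
Let $\bX$ be an exceedance limit such that
\begin{equation}
\label{eq:N}
  \Pr(X_j=x)=0,\qquad x\in[0,\infty],\quad j=1,\ldots,d.
\end{equation}
Then there exist a spectral pair $(\bphi,\bS)$ and a normalization $\bg$ such that
\begin{equation}
\label{eq:repr}
  \bX\eqd\bg\bigl(\bphi^E(\bS)\bigr).
\end{equation}
\end{theorem}

Below the threshold, the margins of $\bX$ are arbitrary. In particular, \eqref{eq:N} holds for all GP distributions, including those with mass on their lower boundaries.

For given flows, $\law(\bZ)$ determines $\law(\bS)$ by Theorem~\ref{thm:direct}. The flows themselves can be changed by reparametrizing the negative half-lines. Passing to ranks removes this ambiguity.

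\begin{proposition}
\label{prop:unique}
Suppose that $\bX$ in \eqref{eq:repr} has continuous margins, and let $F_j$ be the cdf of $Z_j=\phi_j^E(S_j)$. Then the law of the process $\{\bF(\bphi^t(\bS))\}_{t\in\reals}$ is determined by $\law(\bX)$.
\end{proposition}

\begin{remark}[Conditioning on one variable]
\label{rem:link}
Components that never exceed their thresholds are allowed. After mapping $Y_2,\ldots,Y_d$ and their normalized versions increasingly into $[-2,-1]$, Theorem~\ref{thm:converse} therefore covers conditioning on $Y_1$ alone, and $Y_1$ may be any risk functional of the other components. For continuous margins this is the situation of \citet{durante2012} and \citet{jaworski2013}, and the decomposition into layers in Section~\ref{sec:margin} corresponds to their gluing of copulas. Since $\max(\bZ)$ can be adjoined as an extra coordinate, the whole continuous case of Theorem~\ref{thm:converse} is closely related to their results. Our proof is independent of theirs. The additional difficulty with atoms is that the copulas of the exceedances need not converge, so that there is no invariant copula to start from. In Theorems~\ref{thm:copula} and~\ref{thm:rules}, the difficulty is that no conditioning variable is known to converge jointly with the ranks.
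\end{remark}

\section{Margins and lower boundaries}
\label{sec:margin}

Flows on the line have a simple structure. If $\phi^a(z)=z$ for some $a\ne0$, then the orbit of $z$ is compact and its largest point is fixed by every $\phi^t$, so the orbit is $\{z\}$. Otherwise, $t\mapsto\phi^t(z)$ is strictly monotone and the orbit is an open interval. We call such an interval an \emph{ascending} or a \emph{descending layer}, according to the direction of motion. Each layer has an increasing coordinate, with range $\reals$, in which $\phi^t$ is the shift by $t$ or by $-t$, respectively.

In these coordinates, each component of a flow Pareto vector is equal to
\[
  S_j+E,\qquad S_j-E,\qquad\text{or}\qquad S_j,
\]
according as $S_j$ falls in an ascending layer, in a descending layer, or on a fixed point. The \emph{top layer} of $\phi_j$ is the orbit of $0$. Define $\tau_j(\phi_j^t(0))=t$ on the top layer and $\tau_j=-\infty$ below it, and put $\pi_j=\Pr(Z_j>0)$.

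\begin{proposition}
\label{prop:top}
A flow Pareto vector satisfies $\btau(\bZ)=\btau(\bS)+E$ and $\pi_j=\expec[e^{\tau_j(S_j)}]$, and $\Pr(Z_j>t)=\pi_je^{-t}$ for $t\ge0$. If $\bpi>\bzero$, then $\btau(\bZ)$ is a standardized GP vector. If $\bg(\bZ)\sim\GP(\bone,\bzero,\bpi,\ell)$ for some normalization $\bg$, then $\bg(\bZ)\eqd\btau(\bS)+E$.
\end{proposition}

By the last statement, Theorem~\ref{thm:converse} contains the representation \eqref{eq:RSW}. A GP limit retains the top layers, and its atoms on the lower boundaries are what remains of everything else.

\begin{example}[Gaussian vectors]
\label{ex:gauss}
Let $\bY$ be Gaussian with standard margins and nonsingular correlation matrix $(\rho_{ij})$, and let $\bu_n=b_n\bone$ with $\Pr(Y_1>b_n)=1/n$. The events $\{Y_i>b_n\}$ are asymptotically disjoint. The residuals $N_{ij}=Y_j-\rho_{ij}Y_i$ are independent of $Y_i$. Given $Y_i>b_n$, we have $b_n(Y_i-b_n)\dto E$ and $Y_j=\rho_{ij}b_n+N_{ij}+o_p(1)$.

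Take $\delta\in(0,1)$ less than half of every gap between distinct correlations. For large $n$, there are normalizations with $g_{n,j}(x)=b_nx$ for $x\ge0$ and
\[
  g_{n,j}\{(\rho_{ij}-1)b_n+x\}=\rho_{ij}-3+\delta\tanh x,\qquad |x|\le b_n^{1/2},\quad i\ne j.
\]
The limit is given by $Z_I=E$ and $Z_j=\rho_{Ij}-3+\delta\tanh N_{Ij}$ for $j\ne I$, where $I$ is uniform on $\{1,\ldots,d\}$ and where $I$, $E$ and $(N_{ij})$ are independent. The flows fix $[-\infty,-1]$ pointwise. This limit has a Lebesgue density and retains the partial correlations given each single variable. In contrast, the GP limit $\btau(\bZ)$ has $d-1$ components equal to $-\infty$, whatever the correlations.
\end{example}

\begin{example}[Student vectors]
\label{ex:student}
If $\bY$ has a nonsingular Student distribution with $1/\gamma$ degrees of freedom, then, by regular variation, $\law(\bY/u\mid\bY\not\le u\bone)$ converges to the law of $e^{\gamma E}\bm\Theta$, with $\bm\Theta$ independent of $E$ and $\max(\bm\Theta)=1$. On this scale the flow is $y\mapsto e^{\gamma t}y$. The negative half-line is a descending layer, and it carries mass if $d\ge2$.
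\end{example}

\section{Copulas}
\label{sec:cop}

Under \eqref{eq:L} and \eqref{eq:N}, the probabilities $\Pr(Y_j>u_{n,j}\mid A_n)$ converge. For limits of copulas, even this is not needed, and the thresholds may move in any way compatible with \eqref{eq:P}.

\begin{theorem}
\label{thm:copula}
For a copula $C$, the following are equivalent.
\begin{enumerate}
\item[(i)] There are a vector $\bY$ with continuous margins and thresholds satisfying \eqref{eq:P} such that the copula of $\law(\bY\mid\bY\not\le\bu_n)$ converges to $C$.
\item[(ii)] $C$ is the copula of a flow Pareto vector with continuous margins.
\end{enumerate}
\end{theorem}

One may ask whether a GP model, with its margins left free, can at least approximate these limits.

\begin{theorem}
\label{thm:closure}
Let $\bZ$ be a flow Pareto vector with continuous margins, copula $C$, and exceedance probabilities $\bpi$. The following are equivalent.
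\begin{enumerate}
\item[(i)] There are GP distributions with continuous margins whose copulas converge to $C$ and whose exceedance probabilities converge to $\bpi$.
\item[(ii)] No component of $\bZ$ puts mass on a descending layer.
\end{enumerate}
\end{theorem}

Thus the limit in Example~\ref{ex:gauss} can be approximated in this way, although the underlying vector is asymptotically independent. The limit in Example~\ref{ex:student} cannot, although the underlying vector is asymptotically dependent.

\section{Other definitions of an exceedance}
\label{sec:rules}

Let $\mathcal J$ be a non-empty family of non-empty subsets of $\{1,\ldots,d\}$, and put
\begin{equation}
\label{eq:r}
  r(\bx)=\max_{J\in\mathcal J}\min_{j\in J}x_j,\qquad A_n=\{r(\bY-\bu_n)>0\}.
\end{equation}
This covers the requirements that at least one, at least $k$, or all of the components exceed their thresholds. There may now be layers above the one containing the threshold. To leave room for them, we let the threshold move along $1-e^{-t}$ rather than along $t$.

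\begin{theorem}
\label{thm:rules}
Let $A_n$ be as in \eqref{eq:r} and let $\bX$ have continuous margins. The following are equivalent.
\begin{enumerate}
\item[(i)] Relations \eqref{eq:P} and \eqref{eq:L} hold for some $\bY$, some thresholds $\bu_1\le\bu_2\le\cdots$ and some normalizations $\bg_n$.
\item[(ii)] $\bX\eqd\bg(\bphi^E(\bS))$, where $\bg$ is a normalization, the $\phi_j$ are flows with $\phi_j^t(0)=1-e^{-t}$ for $t\ge0$, and $\bS$ is a random vector in $\Rbar^d$ with $r(\bS)=0$ almost surely.
\end{enumerate}
\end{theorem}

For $r=\min$, the conditional marginal cdfs of the excesses are themselves normalizations. Theorem~\ref{thm:rules} therefore gives all limits of the copulas of $\law(\bY\mid\bY>\bu_n)$, for $\bY$ with continuous margins, in every dimension and along all nondecreasing thresholds satisfying \eqref{eq:P}. No regular variation or smoothness is assumed. For general $r$, we do not classify the limits that have atoms.

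\section{Counterexamples}
\label{sec:sharp}

One would like \eqref{eq:repr} to hold for all exceedance limits, without condition \eqref{eq:N}. This is false, and the conditions on the thresholds are needed as well.

\begin{proposition}
\label{prop:sharp}
\begin{enumerate}
\item[(i)] For $d=3$, there is an exceedance limit that is not of the form \eqref{eq:repr}, although $X_1\in\{1,2\}$ and $X_2,X_3$ have no atoms.
\item[(ii)] For every $c\in(0,1)$, Theorem~\ref{thm:converse} fails for $d=2$ if the last condition in \eqref{eq:P} is replaced by $p_{n+1}/p_n\to c$.
\item[(iii)] For $d=2$ and $r=\min$, Theorem~\ref{thm:rules} fails if the thresholds are not required to be nondecreasing. Every law on $(0,1)^2$ is then a limit.
\end{enumerate}
\end{proposition}

\appendix

\section{Proofs}
\label{app:proofs}

\subsection*{Preliminaries}

We work with a general rule $r$; in Sections~\ref{sec:repr}--\ref{sec:cop}, it is $r=\max$. Let $\bW$ have a copula $C$ as its cdf. For $\bv\in[0,1]^d$, put
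\[
  B(\bv)=\{r(\bW-\bv)>0\},\qquad \lambda_C(\bv)=\Pr\{B(\bv)\}.
\]
If $\lambda_C(\bv)>0$, then $\law\{\bW\mid B(\bv)\}$ has continuous margins. Let $\bF_C^{\bv}$ be the vector of its marginal cdfs and let $C^{\bv}$ be its copula. Copulas are uniformly Lipschitz and form a compact set under uniform convergence. We will use without comment that $\{V\le v\}=\{F(V)\le F(v)\}$ almost surely if $V$ has a continuous cdf $F$.

\begin{lemma}
\label{lem:rank}
\begin{enumerate}
\item[(i)] $\Pr\{\bW\le\bx,\,B(\bv)\}$ is a linear combination, with coefficients depending on $r$ only, of values of $C$ at points whose $j$th coordinate is $x_j$ or $x_j\wedge v_j$.
\item[(ii)] $\lambda_C(\bv)$ is continuous in $(C,\bv)$. Where it is positive, $\bF_C^{\bv}(\bx)$ and $C^{\bv}(\bx)$ are continuous in $(C,\bv,\bx)$.
\item[(iii)] Let $\bv\le\bv'$ with $\lambda_C(\bv')>0$, and put $C'=C^{\bv}$ and $\bw=\bF_C^{\bv}(\bv')$. Then
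\[
  \lambda_C(\bv')=\lambda_C(\bv)\,\lambda_{C'}(\bw),\qquad
  \bF_C^{\bv'}=\bF_{C'}^{\bw}\circ\bF_C^{\bv},\qquad
  C^{\bv'}=(C')^{\bw}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The event $B(\bv)$ depends only on the set $\{j:W_j>v_j\}$, so (i) is inclusion--exclusion. Part (ii) follows from (i), the identity $C^{\bv}(\bF_C^{\bv}(\bx))=\Pr\{\bW\le\bx\mid B(\bv)\}$, the surjectivity of $\bF_C^{\bv}$ and the Lipschitz property. For (iii), note that $B(\bv')\subset B(\bv)$. Given $B(\bv)$, the vector $\bW'=\bF_C^{\bv}(\bW)$ has cdf $C'$, and $B(\bv')=\{r(\bW'-\bw)>0\}$ almost surely.
\end{proof}

Let $G_j$ be the cdf of $Y_j$, let $C_*$ be a copula of $\bY$, and from now on put $\ba_n=\bm G(\bu_n)$. We may assume that $\bY$ is the quantile transform of a vector $\bV$ with cdf $C_*$. Then $Y_j>u_{n,j}$ if and only if $V_j>a_{n,j}$. Hence $p_n=\lambda_{C_*}(\ba_n)$, and
\[
  C_n=C_*^{\ba_n}
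\]
is a copula of both $\law(\bY\mid A_n)$ and $\law\{\bg_n(\bY-\bu_n)\mid A_n\}$. For $t\ge0$, let $m(n,t)$ be the first $m\ge n$ with $p_m\le e^{-t}p_n$. By \eqref{eq:P}, we have $p_{m(n,t)}/p_n\to e^{-t}$.

\begin{lemma}
\label{lem:grid}
Assume \eqref{eq:L}. Let $H_j$ be the cdf of $X_j$, let $D_j$ be the closure of $\{0\}\cup H_j(\Rbar)$, and put $D=\prod_jD_j$. All limit points of $(C_n)$ are copulas of $\bX$, and they agree on $D$. If $\Pr(X_j=0)=0$, then $\Pr(Y_j\le u_{n,j}\mid A_n)\to H_j(0)$.
\end{lemma}

\begin{proof}
Pass to the limit in Sklar's identity at points $\bx$ such that each $x_j$ is either $\infty$ or a real number that is not an atom of $X_j$, and extend by right-continuity. Any two copulas of $\bX$ agree on $D$. Finally, $\{Y_j\le u_{n,j}\}$ lies between $\{g_{n,j}(Y_j-u_{n,j})<0\}$ and $\{g_{n,j}(Y_j-u_{n,j})\le0\}$.
\end{proof}

\subsection*{Construction of the flows}

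The next proposition is the core of the paper. It assumes invariance of the copula on a grid only. We follow the rank of an observation as the threshold is lowered, and average the law of this path over the level of the observation, in the manner of Krylov and Bogolyubov. Once rounded to the grid, the limiting paths are totally ordered, and the time shift on them is the required flow.

\begin{proposition}
\label{prop:key}
Let $\bW$ have a copula $C$ as its cdf. Let $D_j\subset[0,1]$ be closed sets containing $0$ and $1$, and put $D=\prod_jD_j$ and $q_j(w)=\min\{x\in D_j:x\ge w\}$. Let $\bv:[0,\infty)\to D$ be continuous and nondecreasing, and suppose that, for all $s,t\ge0$:
\begin{enumerate}
\item[(a)] $\lambda_C(\bv(t))=e^{-t}$;
\item[(b)] $C^{\bv(t)}=C$ on $D$;
\item[(c)] $\bF_C^{\bv(t)}(\bv(t+s))=\bv(s)$.
\end{enumerate}
Suppose also that
\begin{enumerate}
\item[(d)] for each $j$, either $D_j=[0,1]$ or $v_j(t)\equiv1-\pi_je^{-t}$ for some $\pi_j\in[0,1]$.
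\end{enumerate}
Then there are flows with $\phi_j^t(0)=1-e^{-t}$ for $t\ge0$, a random vector $\bS$ with $r(\bS)=0$, and nondecreasing maps $h_j:\Rbar\to[0,1]$ such that $\bZ=\bphi^E(\bS)$ satisfies
\[
  \bm h(\bZ)\eqd\bq(\bW),\qquad \Pr(Z_j\le0)=v_j(0).
\]
If $r=\max$, the flows can be taken to be standard instead.
\end{proposition}

\begin{proof}
\emph{Step 1: the evolution of ranks.}
Let $R=\sup\{t\ge0:r(\bW-\bv(t))>0\}$, with $\sup\varnothing=0$. Then $\{R>t\}=B(\bv(t))$ for $t\ge0$, so $R$ is unit exponential by (a). For $t\in\reals$, let $F_j^t$ be the cdf of $W_j$ given $R>t$. Conditioning on an event of probability at least $e^{-s}$ changes probabilities by at most $1-e^{-s}$. Hence $t\mapsto F_j^t(w)$ is $1$-Lipschitz.

Let $s,t\ge0$. By (c), on $\{R>t\}$ we have almost surely that $R>t+s$ if and only if $r(\bF^t(\bW)-\bv(s))>0$. By (b) and Lemma~\ref{lem:rank}(i),
\begin{equation}
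\label{eq:joint}
  \Pr\{R>t+s,\ \bF^t(\bW)\le\bx\mid R>t\}=\Pr(R>s,\ \bW\le\bx),\qquad\bx\in D.
\end{equation}
Consider $\psi(y)=\Pr\{F_j^t(W_j)\le y\mid R>t+s\}$. This function is nondecreasing and $e^s$-Lipschitz, because $F_j^t(W_j)$ is uniform given $R>t$. It satisfies $\psi\circ F_j^t=F_j^{t+s}$, and $\psi=F_j^s$ on $D_j$ by \eqref{eq:joint}. Therefore, for both choices of sign,
\begin{equation}
\label{eq:order}
  \{F_j^{t+s}(w)-F_j^s(x)\}_\pm\le e^s\{F_j^t(w)-x\}_\pm,\qquad w\in[0,1],\ x\in D_j.
\end{equation}

\emph{Step 2: averaging.}
Let $\mathcal K$ be the set of $1$-Lipschitz maps $\reals\to[0,1]$. It is compact and metrizable under locally uniform convergence. Let $\Omega_j$ be the set of $f\in\mathcal K$ such that
\begin{equation}
\label{eq:Omega}
  \{f(t-s)-F_j^s(x)\}_\pm\le e^s\{f(t)-x\}_\pm,\qquad t\in\reals,\ s\ge0,\ x\in D_j.
\end{equation}
Define a random element of $\mathcal K^d$ by $\bxi(t)=\bF^{R-t}(\bW)$. Let $Q_N$ be the probability measure with density $N^{-1}e^R\1(R\le N)$; under $Q_N$, the variable $R$ is uniform on $[0,N]$. Along a subsequence $N\to\infty$, the law of $\bxi$ under $Q_N$ converges to the law of some $\bzeta$.

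By \eqref{eq:order}, the path $\xi_j$ satisfies \eqref{eq:Omega} for $t\le R$. For $T>0$, the set of paths that satisfy \eqref{eq:Omega} for $t\le T$ is closed, and it contains $\xi_j$ with $Q_N$-probability at least $1-T/N$. By the portmanteau theorem, $\zeta_j\in\Omega_j$ almost surely.

Let $E$ be independent of $\bW$ and $\bzeta$. For $s\ge0$ and $\bx\in[0,1]^d$, Fubini's theorem and the substitution $t=R-E$ give
\begin{align*}
  Q_N\{E>s,\ \bxi(E)\le\bx\}
  &=\frac1N\int_{-\infty}^Ne^t\Pr\{t+s<R\le N,\ \bF^t(\bW)\le\bx\}\,\diff t\\
  &=\frac1N\int_0^N\Pr\{R>t+s,\ \bF^t(\bW)\le\bx\mid R>t\}\,\diff t+O(1/N).
\end{align*}
Indeed, omitting $t<0$ and removing the restriction $R\le N$ each change the expression by at most $1/N$. Taking $s=0$ and all but one of the $x_j$ equal to $1$, we see that each $\zeta_j(E)$ is uniform. Thus $(E,\bzeta(E))$ has continuous margins, and \eqref{eq:joint} yields $\Pr\{E>s,\ \bzeta(E)\le\bx\}=\Pr(R>s,\ \bW\le\bx)$ for $\bx\in D$. For such $\bx$, the inequalities $\bq(\bw)\le\bx$ and $\bw\le\bx$ are equivalent. Hence
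\begin{equation}
\label{eq:zeta}
  \bigl(E,\bq(\bzeta(E))\bigr)\eqd\bigl(R,\bq(\bW)\bigr).
\end{equation}

\emph{Step 3: ordering the paths.}
Let $f,f'\in\Omega_j$ and suppose that $x=q_j(f(t))<q_j(f'(t))$ for some $t$. Then $f(t)\le x<f'(t)$, and \eqref{eq:Omega} gives $f(t-s)\le F_j^s(x)\le f'(t-s)$ for all $s\ge0$. Strict inequalities between $q_j\circ f$ and $q_j\circ f'$ can therefore not occur in both directions. Writing
\[
  \iota_j(f)=\int_\reals e^{-|t|}q_j(f(t))\,\diff t\in[0,2],
\]
we conclude that
\begin{equation}
\label{eq:chain}
  \iota_j(f)\le\iota_j(f')\iff q_j\circ f\le q_j\circ f'\ \text{ almost everywhere}.
\end{equation}
The shifts $\theta^tf=f(t+\cdot)$ map $\Omega_j$ onto itself. By \eqref{eq:chain}, the formula $\phi_j^t(\iota_j(f))=\iota_j(\theta^tf)$ defines a group of increasing bijections of $\iota_j(\Omega_j)$. The right-hand side is continuous in $t$, being the convolution of an integrable and a bounded function. By the argument at the start of Section~\ref{sec:margin}, each orbit is a point or an open interval. Extending $\phi_j^t$ by the identity to the rest of $\Rbar$ thus gives a flow.

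Put $\bar f=\limsup_{\eps\downarrow0}\eps^{-1}\int_0^\eps q_j(f(t))\,\diff t$ and
\[
  h_j(z)=\sup\{\bar f:f\in\Omega_j,\ \iota_j(f)\le z\},
\]
again with $\sup\varnothing=0$. The map $h_j$ is nondecreasing, and $h_j(\iota_j(f))=\bar f$ by \eqref{eq:chain}. By Lebesgue's differentiation theorem, $h_j(\iota_j(\theta^tf))=q_j(f(t))$ for almost every $t$. Setting $S_j=\iota_j(\zeta_j)$ and $\bZ=\bphi^E(\bS)$, we get $\bm h(\bZ)=\bq(\bzeta(E))$ almost surely. By \eqref{eq:zeta}, $\bm h(\bZ)\eqd\bq(\bW)$.

\emph{Step 4: locating the threshold.}
Put $f_j(t)=F_j^{T-t}(v_j(T))$, where $T\ge t\vee0$. This does not depend on $T$. For $t\ge0$ it equals $v_j(t)$, by (c). For $t<0$ it equals $F_j^{-t}(v_j(0))$, by \eqref{eq:order} with $w=v_j(T)$ and $x=F_j^T(w)=v_j(0)$. By \eqref{eq:order}, $f_j\in\Omega_j$. Let $o_j=\iota_j(f_j)$. We claim that, for each $t>0$, almost surely,
\begin{equation}
\label{eq:claim}
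  Z_j>\phi_j^t(o_j)\iff\zeta_j(E)>v_j(t).
\end{equation}
If $\zeta_j(E)>v_j(t)$, then $q_j(\zeta_j(E+s))>v_j(t+s)=q_j(f_j(t+s))$ for all small $|s|$, and \eqref{eq:chain} gives $Z_j>\phi_j^t(o_j)$. Suppose that $\zeta_j(E)<v_j(t)$. If $v_j\equiv1$, then $f_j\equiv1$ and $Z_j\le2=\phi_j^t(o_j)$. Otherwise, by (d), some $x\in D_j$ lies strictly between $\zeta_j(E)$ and $v_j(t)$. Then $q_j(\zeta_j(E+s))\le x<v_j(t+s)$ for small $|s|$, so $Z_j<\phi_j^t(o_j)$. As $\zeta_j(E)$ is uniform, equality has probability zero, and \eqref{eq:claim} follows.

In particular, $\Pr\{Z_j\le\phi_j^t(o_j)\}=v_j(t)$ for $t>0$. If $v_j$ is not constant, then $o_j$ must lie in an ascending layer. If $v_j$ is constant, then so is $f_j$, by (c), and $o_j$ is a fixed point. In that case we insert an empty layer, as follows. Move $(o_j,\infty]$ one unit to the right, carrying $\phi_j$, $h_j$ and $S_j$ along. Make $(o_j,o_j+1)$ an ascending layer and $o_j+1$ a fixed point, and give $h_j$ the value $h_j(o_j)$ on both. Then replace $o_j$ by $o_j+1/2$. This affects neither \eqref{eq:claim} nor $h_j(Z_j)$.

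Now $t\mapsto\phi_j^t(o_j)$ is bounded and strictly increasing for every $j$. After conjugation by an increasing homeomorphism of $\Rbar$, we may assume that $o_j=0$ and $\phi_j^t(0)=1-e^{-t}$ for $t\ge0$. Letting $t\downarrow0$ gives $\Pr(Z_j\le0)=v_j(0)$. Since $\bv(t)\in D$, relations \eqref{eq:zeta} and \eqref{eq:claim} show that, for each $t>0$, almost surely,
\[
  E>t\iff r(\bzeta(E)-\bv(t))>0\iff r(\bZ)>1-e^{-t}.
\]
Hence $r(\bZ)=1-e^{-E}$ almost surely. As $S_j$ has the sign of $Z_j-(1-e^{-E})$, we get $r(\bS)=0$.

If $r=\max$, then $\bZ<\bone$. Restrict the flows to the invariant interval $[-\infty,1]$ and conjugate by the map that equals $z$ on $[-\infty,0]$ and $-\log(1-z)$ on $[0,1]$. The resulting flows are standard.
\end{proof}

\begin{lemma}
\label{lem:finish}
In Proposition~\ref{prop:key}, suppose that $C$ is a copula of $\bX$, that $D$ is as in Lemma~\ref{lem:grid}, and that $\Pr(X_j=0)=0$ and $v_j(0)=H_j(0)$ for all $j$. Then $\bX\eqd\bg(\bZ)$ for a normalization $\bg$.
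\end{lemma}

\begin{proof}
The quantile function $H_j^\leftarrow(w)=\min\{x\in\Rbar:H_j(x)\ge w\}$ satisfies $H_j^\leftarrow\circ q_j=H_j^\leftarrow$. With $g_j=H_j^\leftarrow\circ h_j$, we thus have $\bg(\bZ)\eqd\bX$. The events $\{Z_j\le0\}$ and $\{g_j(Z_j)\le0\}$ are nested and equally likely, so they coincide almost surely. Also, $\Pr(Z_j=0)=\Pr\{S_j=\phi_j^{-E}(0)\}=0$. We can therefore replace $g_j(z)$ by $g_j(z)\wedge0$, by $0$, or by $g_j(z)\vee0$, according as $z$ is negative, zero, or positive.
\end{proof}

\subsection*{Proofs for Section~\ref{sec:repr}}

\begin{proof}[Proof of Theorem~\ref{thm:direct}]
We have $Z_j\le\phi_j^E(0)=E$, with equality if $S_j=0$. So $\max(\bZ)=E$, and the formula for $\bS$ follows. Since $\bphi^{-t}(\bZ)=\bphi^{E-t}(\bS)$, relation \eqref{eq:stable} is the lack of memory of $E$. For the last statement, take $\bY=\tanh\bZ$, $\bu_n=\tanh(\log n)\bone$ and
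\[
  \bg_n(\bx)=\bg\bigl(\bphi^{-\log n}(\tanh^{-1}(\bx+\bu_n))\bigr),
\]
where $\tanh^{-1}$ is extended by $\pm\infty$ outside $(-1,1)$. Then $p_n=1/n$, and the left-hand side of \eqref{eq:L} equals $\law\{\bg(\bZ)\}$ for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Put $\pi_{n,j}=\Pr(Y_j>u_{n,j}\mid A_n)$, so that $\ba_n=\bone-p_n\bpi_n$. If $\bzero\le\bb\le\bpi_n$, then $\{V_j>1-p_nb_j\}\subset A_n$, and so $\bF_{C_*}^{\ba_n}(\bone-p_n\bb)=\bone-\bb$. For such $\bb\ne\bzero$, Lemma~\ref{lem:rank}(iii) gives
\begin{equation}
\label{eq:scale}
  p_n\lambda_{C_n}(\bone-\bb)=\lambda_{C_*}(\bone-p_n\bb),\qquad C_n^{\bone-\bb}=C_*^{\bone-p_n\bb}.
\end{equation}
In particular, $\lambda_{C_n}(\bone-\bpi_n)=1$.

By Lemma~\ref{lem:grid}, $\bpi_n\to\bpi$, where $\pi_j=1-H_j(0)$. Put $\bv(t)=\bone-\bpi e^{-t}$, which lies in $D$ by \eqref{eq:N}. Restrict $n$ to a subsequence along which $C_n\to C$. Fix $t\ge0$, let $m=m(n,t)$, and pass to a further subsequence along which $C_m\to C'$. Then $\lambda_{C'}(\bone-\bpi)=1$. Let $\bm c_n=(p_n\bpi_n)\wedge(p_m\bpi_m)$, so that $\bm c_n/p_n\to\bpi e^{-t}$ and $\bm c_n/p_m\to\bpi$. Apply \eqref{eq:scale} with index $n$ to $\bm c_n/p_n$, and with index $m$ to $\bm c_n/p_m$. The right-hand sides are the same in both cases. By Lemma~\ref{lem:rank}(ii),
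\[
  \lambda_C(\bv(t))=e^{-t},\qquad C^{\bv(t)}=(C')^{\bone-\bpi}=C'.
\]
Since $C'=C$ on $D$, conditions (a) and (b) of Proposition~\ref{prop:key} hold. Condition (c) holds because $\{W_j>v_j(t+s)\}$ is contained in $B(\bv(t))$ and has probability $\pi_je^{-t-s}$. Condition (d) is clear. Apply Proposition~\ref{prop:key} and Lemma~\ref{lem:finish}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Take $\bX=\bg(\bZ)$. Since $X_j$ has no atoms, neither has $Z_j$, and $F_j=H_j\circ g_j$. Thus $\bU=\bF(\bZ)=\bm H(\bX)$ and $\pi_j=\Pr(Z_j>0)=1-H_j(0)$. By \eqref{eq:stable}, $F_j(t)=1-\pi_je^{-t}$ for $t\ge0$. Hence
\begin{equation}
\label{eq:EU}
  \{E>t\}=\{\bU\not\le\bone-\bpi e^{-t}\}\quad\text{almost surely},
\end{equation}
and $\law(\bX)$ determines $\law(E,\bU)$. Put $\Psi_j^t(x)=\Pr(U_j\le x\mid E>t)$. By \eqref{eq:stable},
\begin{equation}
\label{eq:Psi}
  \Psi_j^t\circ F_j=F_j\circ\phi_j^{-t},\qquad t\ge0.
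\end{equation}
On $\{E>T\}$, we therefore have $\bF(\bphi^t(\bS))=\bm\Psi^{E-t}(\bU)$ for all $t\le T$. As $\bS$ is independent of $E$, this determines the law of the process on $(-\infty,T]$, for every $T$.
\end{proof}

\subsection*{Proofs for Section~\ref{sec:margin}}

\begin{proof}[Proof of Proposition~\ref{prop:top}]
The formulas follow from $\tau_j\circ\phi_j^t=\tau_j+t$ and $\btau(\bZ)\vee\bzero=\bZ\vee\bzero$. If $\bpi>\bzero$, then $\btau(\bS)$ is as in \eqref{eq:RSW}.

Let $\bX=\bg(\bZ)$ be standardized GP. Since $X_j\ne0$ almost surely, $X_j$ and $Z_j$ have the same sign. Both are unit exponential given that they are positive, so $\bX\vee\bzero=\btau(\bZ)\vee\bzero$ almost surely. For $t\ge0$ we have $\law(\bX-t\mid\bX\not\le t\bone)=\law(\bX)$; this is Proposition~8.1 of \citet{rsw2018}, whose proof does not use \eqref{eq:RSW}. The same relation holds for $\btau(\bS)+E$. Hence $\bX\vee(-t)\eqd\btau(\bZ)\vee(-t)$. Let $t\to\infty$.
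\end{proof}

\subsection*{Proofs for Section~\ref{sec:cop}}

\begin{proof}[Proof of Theorem~\ref{thm:copula}]
That (ii) implies (i) follows from \eqref{eq:stable}. Assume (i), so that $C_n\to C$. Define $\bpi_n$ as in the proof of Theorem~\ref{thm:converse}; relation \eqref{eq:scale} remains valid.

Fix an integer $k>d$. The rounded vectors $\lfloor k\bpi_n\rfloor/k$ take at most $M=(k+1)^d$ values, and they are nonzero because $\sum_j\pi_{n,j}\ge1$. Let $\delta>0$. Among the indices $m(n,i\delta)$, $i=0,\ldots,M$, two have the same rounded vector. Along a subsequence, this happens for a fixed pair $i<i'$ and a fixed vector $\bb$. Write $m=m(n,i\delta)$ and $m'=m(n,i'\delta)$, so that $p_{m'}/p_m\to c=e^{-(i'-i)\delta}\in[e^{-M\delta},1)$. For $a\in(0,1]$, apply \eqref{eq:scale} with index $m'$ to $a\bb$, and with index $m$ to $(p_{m'}/p_m)a\bb$. In the limit,
\[
  \lambda_C(\bone-ca\bb)=c\,\lambda_C(\bone-a\bb),\qquad C^{\bone-ca\bb}=C^{\bone-a\bb}.
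\]
Moreover, $\lambda_C(\bone-\bb)\ge1-d/k$, since $\lambda_{C_m}(\bone-\bpi_m)=1$.

One and the same $\bb$ occurs for a sequence $\delta\downarrow0$, along which $c\to1$. By iteration and continuity,
\[
  \lambda_C(\bone-a\bb)=a\,\lambda_C(\bone-\bb),\qquad C^{\bone-a\bb}=C^{\bone-\bb},\qquad a\in(0,1].
\]
Now let $k\to\infty$ along a subsequence such that $\bb\to\bpi$. We obtain $\lambda_C(\bone-a\bpi)=a$ and $C^{\bone-a\bpi}=C$. Proposition~\ref{prop:key} applies with $D=[0,1]^d$ and $\bv(t)=\bone-\bpi e^{-t}$, condition (c) being checked as before. It gives a flow Pareto vector with $\bm h(\bZ)\eqd\bW$. Thus $\bZ$ has continuous margins and copula $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Assume (i). By \eqref{eq:EU}, we have $\bm\Psi^t=\bF_C^{\bone-\bpi e^{-t}}$, which depends continuously on $(C,\bpi)$. For the GP vector $\bS+E$, relation \eqref{eq:Psi} gives $\Psi_j^t(x)\le x$. This inequality passes to the limit, so $F_j(\phi_j^{-t}(z))\le F_j(z)$ for $t\ge0$. If $z$ lies in a descending layer, then $\phi_j^{-t}(z)$ runs through all larger points of that layer. Hence $F_j$ is constant on it.

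Assume (ii) and let $k\ge2$. For each $j$, choose quantiles of $Z_j$ of orders $1/k,\ldots,(k-1)/k$. Their orbits, the top layer, and the remaining intervals partition $[-\infty,\infty)$ into finitely many invariant intervals. Each of them is an ascending layer or has $Z_j$-probability at most $1/k$. Number them $0,1,2,\ldots$ from the top, and let $L_j$ be the number of the one containing $S_j$. If that interval is an ascending layer, let $T_j$ be the shift coordinate of $S_j$ in it, using $\tau_j$ on the top layer. Otherwise, let $T_j=0$. For $M>0$, the vector
\[
  \bZ^M=\{(\bm T-M\bm L)\wedge\bzero\}+E
\]
is of the form \eqref{eq:RSW} and has continuous margins. Almost surely, the minimum with $\bzero$ has no effect for large $M$. Therefore $\Pr(Z_j^M>0)\to\Pr(L_j=0,\ T_j+E>0)=\pi_j$.

Let tildes denote an independent copy. The ranks of $Z_j^M$ and $Z_j$ are
\[
  U_j^M=\Pr(\tilde Z_j^M\le Z_j^M\mid\bS,E),\qquad U_j=\Pr(\tilde Z_j\le Z_j\mid\bS,E).
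\]
The two inequalities are equivalent for all large $M$, unless $S_j$ and $\tilde S_j$ lie in the same interval of the partition and that interval is not an ascending layer. So $\limsup_M|U_j^M-U_j|\le1/k$ almost surely. Every limit point of the copulas of $\bZ^M$ is thus within $d/k$ of $C$. Let $k\to\infty$.
\end{proof}

\subsection*{Proofs for Section~\ref{sec:rules}}

\begin{proof}[Proof of Theorem~\ref{thm:rules}]
Under (ii), the vector $\bZ=\bphi^E(\bS)$ satisfies $r(\bZ)=1-e^{-E}$. The proof of Theorem~\ref{thm:direct}, with $\bu_n=\tanh(1-1/n)\bone$, then gives (i).

Assume (i). By Lemma~\ref{lem:grid}, $C_n$ converges to the copula $C$ of $\bX$, and $\bF_{C_*}^{\ba_n}(\ba_n)\to\bv^0=\bm H(\bzero)$. For $t\ge0$, let $\Gamma_t$ be the closed set of all $\bv\in[\bv^0,\bone]$ such that
\[
  \lambda_C(\bv)=e^{-t},\qquad C^{\bv}=C,\qquad \bF_C^{\bv}(\bv)=\bv^0.
\]
Put $m=m(n,t)$ and $\bw_n=\bF_{C_*}^{\ba_n}(\ba_m)$. Since $\ba_n\le\ba_m$, Lemma~\ref{lem:rank}(iii) gives
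\[
  \lambda_{C_n}(\bw_n)=p_m/p_n,\qquad C_n^{\bw_n}=C_m,\qquad \bF_{C_n}^{\bw_n}(\bw_n)=\bF_{C_*}^{\ba_m}(\ba_m).
\]
So every limit point of $(\bw_n)$ belongs to $\Gamma_t$. In particular, $\Gamma_t$ is non-empty and $\bv^0\in\Gamma_0$.

The sequence $(\bw_n)$ need not converge. We build a threshold curve by iterating small steps, as in the classical construction of one-parameter semigroups \citep{mostert1957}. Fix $\delta>0$ and $\bv^1\in\Gamma_\delta$, and put $\bF=\bF_C^{\bv^1}$. We have $\bF(\bv^1)=\bv^0\le\bv^1$ and $\bF(\bone)=\bone$. By the intermediate value theorem, we can choose inductively $\bv^{k+1}\ge\bv^k$ with $\bF(\bv^{k+1})=\bv^k$. Apply Lemma~\ref{lem:rank}(iii) to $\bv^1\le\bv^{k+1}$; the argument given there also shows that $\lambda_C(\bv^{k+1})>0$. We find
\[
  \lambda_C(\bv^{k+1})=e^{-\delta}\lambda_C(\bv^k),\qquad C^{\bv^{k+1}}=C^{\bv^k},\qquad \bF_C^{\bv^{k+1}}=\bF_C^{\bv^k}\circ\bF.
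\]
Hence $\bF_C^{\bv^k}$ is the $k$th iterate of $\bF$. It follows that $\bF_C^{\bv^k}(\bv^{k+l})=\bv^l$ and $\bv^k\in\Gamma_{k\delta}$.

Take $\delta=2^{-i}$ and let $i\to\infty$. By a diagonal argument, $\bv^{t/\delta}$ converges along a subsequence, for all dyadic $t\ge0$, to some $\bv(t)\in\Gamma_t$. The limit is nondecreasing in $t$ and satisfies $\bF_C^{\bv(t)}(\bv(t+s))=\bv(s)$. Each component of $\bF_C^{\bv(t)}$ differs from the identity by at most $1-e^{-t}$, so $|v_j(t+s)-v_j(s)|\le t$. Thus $\bv$ extends continuously to $[0,\infty)$, and conditions (a)--(d) of Proposition~\ref{prop:key} hold with $D=[0,1]^d$. Lemma~\ref{lem:finish} gives (ii).
\end{proof}

\section{Proofs of the counterexamples}
\label{app:suppl}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}(i)]
The idea is that normalizations whose speed varies periodically in time can move mass through a bottleneck faster than any flow can. Put $\kappa=964$, $\delta=1/2000$ and $\Phi(s)=1000\min(s_+,\delta)$. Let $\mu$ be the law on $\reals^2$ with density
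\[
  c(x,y)\propto\exp\{-\Phi(x+y)-|x|-|y|\}.
\]

\emph{Construction of the limit.}
Let $\alpha^t$ and $\beta^t$ be the solution maps of the equations $\dot x=\sqrt{17}+4\cos2\pi x$ and $\dot y=5+4\cos2\pi y$. Since $\int_0^1(a+4\cos2\pi x)^{-1}\diff x=(a^2-16)^{-1/2}$, we have $\alpha^1(x)=x+1$ and $\beta^1(y)=y+3$. The maps
\[
  \bm k_t(x,y)=\bigl(\alpha^t(x)-2t,\ \beta^{-t}(y)+2t\bigr)
\]
therefore satisfy $\bm k_{t+1}=\bm k_t-\bone$. Let $J_t$ be the Jacobian determinant of $\bm k_t$, and put $m_t=e^{-\kappa t}(c\circ\bm k_t)J_t$.

We check that $m_t(x,y)$ is nonincreasing in $t$. Let $s_t=\alpha^t(x)+\beta^{-t}(y)$ be the sum of the coordinates of $\bm k_t(x,y)$. When $s_t\in[0,\delta]$, the two cosines differ by at most $2\pi\delta$, so $\dot s_t\ge\sqrt{17}-5-8\pi\delta>-0.9$. Thus $-\Phi(s_t)$ increases at rate at most $900$. The coordinates of $\bm k_t$ have speeds at most $6.2$ and $7$, and $|\partial_t\log J_t|\le16\pi<50.3$. These four bounds add up to less than $\kappa$, as required.

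Since $\int m_t=e^{-\kappa t}$, there is a random vector $(R,\bY')$ in $(0,\infty)\times\reals^2$, with density $-\partial_tm_t$, such that $\Pr(R>t,\ \bY'\in B)=\int_Bm_t$ for $t\ge0$. Given $R>t$, we have $\bm k_t(\bY')\sim\mu$. Given $R>t+1$, we have $\bm k_t(\bY')-\bone\sim\mu$. Hence
\[
  \law(\bX)=\law\bigl\{\bigl(1+\1(R>t+1),\ -e^{-\bm k_t(\bY')}\bigr)\bigm|R>t\bigr\}
\]
does not depend on $t$. This is an exceedance limit, with $\bY=(R,-e^{-\bY'})$, $\bu_n=(\log n,0,0)$ and $p_n=n^{-\kappa}$.

\emph{There is no representation.}
Suppose that $\bX=\bg(\bZ)$ with $\bZ=\bphi^E(\bS)$. As $X_2,X_3<0$, we have $Z_2,Z_3<0$. So $Z_1=E$, and $\{X_1=2\}=\{E>\kappa\}$ almost surely. For $j=2,3$, put $V_j=-\log(-X_j)$ and let $M_j$ be its cdf, which is continuous and strictly increasing. Then $(V_2,V_3)\sim\mu$ and $U_j=M_j(V_j)=F_j(Z_j)$.

By \eqref{eq:Psi}, the continuous maps $\Psi_j^t(x)=\Pr(U_j\le x\mid E>t)$ form a semigroup. They satisfy $|\Psi_j^t(x)-x|\le t$ and $\Psi_j^\kappa(M_j(v))=M_j(v-1)$. For every integer $N\ge1$, the map $\Psi_j^{\kappa/N}$ is therefore a homeomorphism of $[0,1]$. Consequently,
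\[
  f_j=M_j^{-1}\circ(\Psi_j^{\kappa/N})^{-1}\circ M_j
\]
is an increasing homeomorphism of $\reals$ whose $N$th iterate is $v\mapsto v+1$. The function $\Delta_j(v)=f_j(v)-v$ is thus positive and $1$-periodic. As $N\to\infty$, it tends to $0$ uniformly on $[0,1]$, and hence on $\reals$. Fix $N$ such that $\Delta_j\le\delta/2$ for $j=2,3$.

By \eqref{eq:stable} and \eqref{eq:Psi}, the vector $(f_2^{-1}(V_2),f_3^{-1}(V_3))$ has law $\mu$ given $E>\kappa/N$. Hence $e^{-\kappa/N}\mu(B)\le\mu(\bm f(B))$ for all Borel sets $B$, where $\bm f=(f_2,f_3)$. Let $B$ be a square shrinking to $(x,-x)$. Monotone functions being differentiable almost everywhere, we get, for almost every $x$,
\[
  e^{-\kappa/N}c(x,-x)\le c\bigl(f_2(x),f_3(-x)\bigr)\,f_2'(x)\,f_3'(-x).
\]
Take logarithms and use $\log a\le a-1$ to obtain
\[
  999\,\{\Delta_2(x)+\Delta_3(-x)\}\le\kappa/N+\{f_2'(x)-1\}+\{f_3'(-x)-1\}.
\]
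The integral of $f_j'$ over a period is at most $1$, so $999\int_0^1(\Delta_2+\Delta_3)\le\kappa/N$.

On the other hand, let $0=x_0<\cdots<x_N=1$ be the successive images of $0$ under $f_j$. On $[x_i,x_{i+1}]$ we have $\Delta_j(x)\ge x_{i+1}-x$. Therefore
\[
  \int_0^1\Delta_j\ge\frac12\sum_i(x_{i+1}-x_i)^2\ge\frac1{2N}.
\]
We arrive at $999\le\kappa=964$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}(ii) and (iii)]
For (ii), let $\bY=N+\bU$, where $N$ is integer-valued with $\Pr(N\ge n)=c^n$ for $n\ge0$ and where $\bU$ is independent of $N$ and uniform on $(0,1)^2$. With $\bu_n=(n,n)$, we have $p_n=c^n$ and $\law(\bY-\bu_n\mid A_n)=\law(\bY)$. Suppose that $\bY\eqd\bg(\bZ)$ as in \eqref{eq:repr}. Then $\bpi=\bone$, so each $Z_j$ is unit exponential and bounded by $E$. This forces $Z_1=Z_2=E$, whereas $\bY$ is not comonotone.

For (iii), let $\bU$ have any law on $(0,1)^2$, and let $N$ be independent of $\bU$ with $\Pr(N=n)=1/\{n(n+1)\}$ for $n\ge1$. Put $\bY=(N,-N)+\bU$ and $\bu_n=(n,-n)$. Then $A_n=\{N=n\}$, condition \eqref{eq:P} holds, and $\law(\bY-\bu_n\mid A_n)=\law(\bU)$. If $\bU$ is as in Theorem~\ref{thm:rules}(ii), then conditioning on $\{E>1\}$ shows that its copula is unchanged by restriction to some proper subrectangle $(\bv,\bone)$. This fails for the density $f(x,y)\propto e^{xy}$. Indeed, the supremum of $\log[f(x,y)f(x',y')/\{f(x,y')f(x',y)\}]$ over a rectangle depends only on the copula of the restricted law, and it equals the area of the rectangle.
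\end{proof}

\begin{thebibliography}{}

\bibitem[Basrak et~al., 2025]{basrak2025}
Basrak, B., Milin\v{c}evi\'c, N., and Molchanov, I. (2025).
\newblock Foundations of regular variation on topological spaces.
\newblock arXiv:2503.00921.

\bibitem[Charpentier and Juri, 2006]{charpentier2006}
Charpentier, A. and Juri, A. (2006).
\newblock Limiting dependence structures for tail events, with applications to credit derivatives.
\newblock {\em Journal of Applied Probability}, 43:563--586.

\bibitem[Dombry and Ribatet, 2015]{dombry2015}
Dombry, C. and Ribatet, M. (2015).
\newblock Functional regular variations, Pareto processes and peaks over threshold.
\newblock {\em Statistics and Its Interface}, 8:9--17.

\bibitem[Drees and Jan{\ss}en, 2017]{drees2017}
Drees, H. and Jan{\ss}en, A. (2017).
\newblock Conditional extreme value models: fallacies and pitfalls.
\newblock {\em Extremes}, 20:777--805.

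\bibitem[Durante et~al., 2025]{durante2025}
Durante, F., Ignazzi, C., and Jaworski, P. (2025).
\newblock The limiting distribution of a bivariate random vector under univariate truncation.
\newblock {\em Statistical Papers}, 66:39.

\bibitem[Durante and Jaworski, 2012]{durante2012}
Durante, F. and Jaworski, P. (2012).
\newblock Invariant dependence structure under univariate truncation.
\newblock {\em Statistics}, 46:263--277.

\bibitem[Evans and Molchanov, 2018]{evans2018}
Evans, S.~N. and Molchanov, I. (2018).
\newblock Polar decomposition of scale-homogeneous measures with application to L\'evy measures of strictly stable laws.
\newblock {\em Journal of Theoretical Probability}, 31:1303--1321.

\bibitem[Ferreira and de~Haan, 2014]{ferreira2014}
Ferreira, A. and de~Haan, L. (2014).
\newblock The generalized Pareto process; with a view towards application and simulation.
\newblock {\em Bernoulli}, 20:1717--1737.

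\bibitem[Heffernan and Resnick, 2007]{heffernan2007}
Heffernan, J.~E. and Resnick, S.~I. (2007).
\newblock Limit laws for random vectors with an extreme component.
\newblock {\em The Annals of Applied Probability}, 17:537--571.

\bibitem[Heffernan and Tawn, 2004]{heffernan2004}
Heffernan, J.~E. and Tawn, J.~A. (2004).
\newblock A conditional approach for multivariate extreme values.
\newblock {\em Journal of the Royal Statistical Society, Series B}, 66:497--546.

\bibitem[Hentschel et~al., 2026]{hentschel2026}
Hentschel, M., R\"ottger, F., Segers, J., and Engelke, S. (2026).
\newblock Directional variograms for multivariate extremes.
\newblock arXiv:2607.03290.

\bibitem[Jaworski, 2013]{jaworski2013}
Jaworski, P. (2013).
\newblock Invariant dependence structure under univariate truncation: the high-dimensional case.
\newblock {\em Statistics}, 47:1064--1074.

\bibitem[Juri and W\"uthrich, 2002]{juri2002}
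Juri, A. and W\"uthrich, M.~V. (2002).
\newblock Copula convergence theorems for tail events.
\newblock {\em Insurance: Mathematics and Economics}, 30:405--420.

\bibitem[Mostert and Shields, 1957]{mostert1957}
Mostert, P.~S. and Shields, A.~L. (1957).
\newblock On the structure of semigroups on a compact manifold with boundary.
\newblock {\em Annals of Mathematics}, 65:117--143.

\bibitem[Mourahib et~al., 2023]{mourahib2023}
Mourahib, A., Kiriliouk, A., and Segers, J. (2023).
\newblock Multivariate generalized Pareto distributions along extreme directions.
\newblock arXiv:2311.04618.

\bibitem[Pancheva, 1985]{pancheva1985}
Pancheva, E. (1985).
\newblock Limit theorems for extreme order statistics under nonlinear normalization.
\newblock In {\em Stability Problems for Stochastic Models}, Lecture Notes in Mathematics 1155, pages 284--309. Springer.

\bibitem[Rootz\'en et~al., 2018]{rsw2018}
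Rootz\'en, H., Segers, J., and Wadsworth, J.~L. (2018).
\newblock Multivariate generalized Pareto distributions: parametrizations, representations, and properties.
\newblock {\em Journal of Multivariate Analysis}, 165:117--131. arXiv:1705.07987.

\bibitem[Rootz\'en and Tajvidi, 2006]{rootzen2006}
Rootz\'en, H. and Tajvidi, N. (2006).
\newblock Multivariate generalized Pareto distributions.
\newblock {\em Bernoulli}, 12:917--930.

\end{thebibliography}

\end{document}
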